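\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gC}{\mathfrak C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Oin}{\mathcal O_{\rm in}}
\newcommand{\omin}{\Omega_{\rm in}}
\newcommand{\omex}{\Omega_{\rm ex}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
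\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Threshold asymptotics of the magnetic SSF]
{A short proof of the threshold asymptotics of the magnetic
spectral shift function for obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_0$ be the Laplacian in $\R^3$ with constant magnetic field, and let
$H_+$ and $H_-$ be the same operator with Dirichlet and Neumann conditions on
the boundary of a smooth bounded obstacle. Bruneau and Raikov determined the
behavior of the spectral shift functions $\xi(E;H_\pm,H_0)$ on both sides of
each Landau level, down to a third term which contains the logarithmic
capacity of the shadow of the obstacle. We give a short proof of their
theorem. The main step is to restrict the difference of the resolvents to the
interior of the obstacle, where its action on the Landau states is explicit.
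This treats both boundary conditions and all Landau levels at once, and
reduces the problem to two classical facts about polynomials.
\end{abstract}

\maketitle

\noindent{\bf AMS 2020 Mathematics Subject Classification:} 35P20, 81Q10

\smallskip
\noindent{\bf Keywords:} spectral shift function, Landau levels, obstacles,
Fock space, logarithmic capacity

\section{Introduction}\label{s1}

Let $b>0$ and
\[
A(x):=\frac b2(-x_2,x_1,0),\qquad x=(x_1,x_2,x_3)\in\R^3,
\]
so that the magnetic field ${\rm curl}\,A=(0,0,b)$ is constant. Put
\[
\Pi=(\Pi_1,\Pi_2,\Pi_3):=-i\nabla-A,\qquad
-\Delta_A:=\Pi_1^2+\Pi_2^2+\Pi_3^2 .
\]
For an open set $\Omega\subset\R^3$, the space ${\rm H}^s_A(\Omega)$ consists
of the functions $u$ with $\Pi^\alpha u\in L^2(\Omega)$ for $|\alpha|\le s$.
If $\Omega$ is bounded, this is the Sobolev space ${\rm H}^s(\Omega)$. We
write $H_0$ for the self-adjoint operator $-\Delta_A$ with domain
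${\rm H}^2_A(\R^3)$. Its spectrum is $[b,\infty)$, with thresholds at the
{\em Landau levels}
\[
\Lambda_q:=b(2q+1),\qquad q\in\Z_+:=\{0,1,2,\dots\}.
\]

The obstacle is a bounded domain $\omin\subset\R^3$ with $C^\infty$ boundary
$\Gamma$ and unit normal ${\bf n}$. Its exterior is
$\omex:=\R^3\setminus\overline{\omin}$. For $j={\rm in},{\rm ex}$, let
$H_{+,j}$ (resp., $H_{-,j}$) be $-\Delta_A$ acting on those
$u\in{\rm H}^2_A(\Omega_j)$ which satisfy $u=0$ (resp.,
${\bf n}\cdot\Pi u=0$) on $\Gamma$. This is the self-adjoint operator of the
form $\int_{\Omega_j}|\Pi u|^2dx$ defined on the closure of
$C_0^\infty(\Omega_j)$ in ${\rm H}^1_A(\Omega_j)$ (resp., on all of
${\rm H}^1_A(\Omega_j)$). The operators $H_{\pm,\rm in}$ have compact
resolvents. The Dirichlet and Neumann perturbations of $H_0$ are
\begin{equation}\label{sum}
H_\pm:=H_{\pm,\rm in}\oplus H_{\pm,\rm ex}
\quad\text{in}\quad L^2(\R^3)=L^2(\omin)\oplus L^2(\omex).
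\end{equation}

Bruneau and Raikov \cite{BR} described the singularities of the spectral
shift functions of the pairs $(H_\pm,H_0)$ at the Landau levels. Our purpose
is to prove their theorem, in the same generality, by a simpler argument.

Section~\ref{s2} defines the spectral shift functions. Section~\ref{s3} states
the theorem and compares our proof with earlier work. The propositions on
which the definition rests are proved in Section~\ref{s4}, and the theorem in
Section~\ref{s5}. One calculus lemma is left to the Appendix. No result of
\cite{BR} is assumed.

\section{The spectral shift function}\label{s2}

We write $\gS_1$ and $\gS_2$ for the trace class and the Hilbert--Schmidt
class, and $\|\cdot\|_1$ for the trace norm. If $X=X^*$ is compact and $s>0$,
then $n_\pm(s;X)$ is the number of eigenvalues of $\pm X$ in $(s,\infty)$,
with multiplicities. These numbers obey the Weyl inequalities
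\begin{equation}\label{weyl}
n_\pm(s_1+s_2;X_1+X_2)\le n_\pm(s_1;X_1)+n_\pm(s_2;X_2).
\end{equation}
Let $d\mu(t):=\pi^{-1}(1+t^2)^{-1}dt$, a probability measure on $\R$. For
$X=X^*\in\gS_1$, summation over the eigenvalues gives
\begin{equation}\label{arctan}
n_\pm(s;X)\le\frac{\|X\|_1}{s},\qquad
\int_\R n_\pm(s;tX)\,d\mu(t)=\frac1\pi\Tr\arctan\frac{|X|}{s}
\le\frac{\|X\|_1}{s}.
\end{equation}

Let $S,S_0$ be bounded self-adjoint operators with $S-S_0\in\gS_1$. By
Krein's theorem \cite[Chapter 8]{Ya}, there is a unique
$\xi(\cdot\,;S,S_0)\in L^1(\R)$, the {\em spectral shift function} (SSF),
such that
\[
\Tr\big(f(S)-f(S_0)\big)=\int_\R f'(s)\,\xi(s;S,S_0)\,ds,\qquad
f\in C_0^\infty(\R).
\]
It is additive in the pair of operators, and its $L^1$-norm is at most
$\|S-S_0\|_1$. If $S,S_0\ge0$, then $\xi(s^2;S^2,S_0^2)=\xi(s;S,S_0)$ for
almost every $s>0$.

\begin{proposition}\label{p1}
The operators $H_\pm$ have bounded inverses, and
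\[
V_\pm:=\pm(H_0^{-1}-H_\pm^{-1})\ge0 .
\]
Moreover, $V_\pm\in\gS_2$, $V_\pm H_0^{-1}\in\gS_1$, and
$H_\pm^{-2}-H_0^{-2}\in\gS_1$.
\end{proposition}

This is proved in Subsection~\ref{ss41}. It allows us to put, for almost
every $E>0$,
\begin{equation}\label{ssf}
\xi(E;H_\pm,H_0):=-\xi(E^{-2};H_\pm^{-2},H_0^{-2}).
\end{equation}
Pointwise asymptotics require a representative of this function. We take the
one chosen in \cite{BR}, which is built from
\[
T^\pm(z):=V_\pm^{1/2}(H_0^{-1}-z^{-1})^{-1}V_\pm^{1/2},\qquad \Im z<0 .
\]

\begin{proposition}\label{p2}
If $E>0$ is not a Landau level, then $T^\pm(z)$ converges in norm as $z\to E$,
$\Im z<0$. The limit $T^\pm(E)$ is compact, and $\Im T^\pm(E)\in\gS_1$.
\end{proposition}

\begin{proposition}\label{p3}
For almost every $E>0$,
\begin{equation}\label{rep}
\xi(E;H_\pm,H_0)=\pm\int_\R
n_\pm\big(1;\Re T^\pm(E)+t\Im T^\pm(E)\big)\,d\mu(t).
\end{equation}
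\end{proposition}

The proofs are in Subsections~\ref{ss42} and~\ref{ss43}.

\smallskip
{\em Remark}: By \eqref{weyl}, \eqref{arctan} and Proposition~\ref{p2}, the
integral in \eqref{rep} is finite for every $E>0$ other than a Landau level.
From now on, \eqref{rep} is the definition of the SSF at all these energies.

\section{Main result}\label{s3}

The {\em logarithmic capacity} of a Borel set $\cE\subset\R^2$ is
\[
\capa(\cE):=\sup_m\ \exp\iint\ln|x-y|\,dm(x)\,dm(y),
\]
where $m$ runs over the probability measures with compact support in $\cE$.
In particular, $\capa(\cE)$ is the supremum of the capacities of the compact
subsets of $\cE$. Let $\pi_\perp(x):=(x_1,x_2)$, and put
\[
\Oin:=\pi_\perp(\omin),\qquad \gC(\Oin):=1+\ln\big(b\capa(\Oin)^2\big).
\]
Since $\Oin$ is a bounded domain, $0<\capa(\Oin)<\infty$. For small
$\lambda>0$ and $C\in\R$, put $\ln_2(\lambda):=\ln|\ln\lambda|$,
$\ln_3(\lambda):=\ln\ln_2(\lambda)$, and
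\[
\Phi_1(\lambda;C):=\frac{|\ln\lambda|}{\ln_2(\lambda)}
\left(1+\frac{\ln_3(\lambda)}{\ln_2(\lambda)}+\frac{C}{\ln_2(\lambda)}\right).
\]

\begin{theorem}[{\cite[Theorem 3.1]{BR}}]\label{th}
Let $\omin\subset\R^3$ be a bounded domain with $C^\infty$ boundary, and let
$q\in\Z_+$. As $\lambda\downarrow0$,
\begin{align}
\xi(\Lambda_q-\lambda;H_+,H_0)&=O(1),\label{t1}\\
\xi(\Lambda_q-\lambda;H_-,H_0)&=-\frac12\,\Phi_1(\lambda;\gC(\Oin))
+o\left(\frac{|\ln\lambda|}{\ln_2(\lambda)^2}\right),\label{t2}\\
\xi(\Lambda_q+\lambda;H_\pm,H_0)&=\pm\frac14\,\Phi_1(\lambda;\gC(\Oin))
+o\left(\frac{|\ln\lambda|}{\ln_2(\lambda)^2}\right).\label{t3}
\end{align}
\end{theorem}

The only earlier proof known to us is that of \cite{BR}, and we keep its
outline. One isolates the singular term of $T^\pm(E)$ at $\Lambda_q$, and
expresses the SSF through the eigenvalues of its coefficient, the
{\em effective Hamiltonian}. This scheme rests on Pushnitski's formula
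\cite{Pu97}, and is due to Fern\'andez and Raikov \cite{FR}, who treated
electric potentials of fixed sign (see \cite{BLM} for variable sign). The
localization identity \eqref{loc} is also borrowed; see \cite[Lemma 4.1]{BR}
and \cite[Section 5.1]{PR}. The simplifications are as follows.

(i) The core of \cite{BR} is the comparison of the effective Hamiltonians with
Toeplitz operators (Subsections 5.2--5.4 and Appendix A.1 there). For the
lower bounds, the interior resolvent is first removed or rescaled, and the
obstacle is then compared with an auxiliary potential, by one argument for
$H_+$ and another for $H_-$. The upper bound uses a unitary equivalence
involving Laguerre polynomials of the Laplacian. We observe that the interior
resolvent gives the lower bound by itself, for both signs, through the
identity \eqref{key}. The upper bound is Cauchy's estimate.

(ii) In \cite{BR} the capacity enters through the Toeplitz asymptotics of
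Filonov and Pushnitski \cite{FP}, combined with an approximation of $\Oin$ by
Jordan curves \cite{CRT} and by Lipschitz domains. Our bounds involve the
maximum modulus of an entire function, so Fekete polynomials and Bernstein's
lemma suffice, and none of these results is needed. The test spaces in this
step are those of Parfenov \cite{Pa}, which were also used in \cite{FP}.

(iii) The preliminaries are shorter. The Sobolev embedding gives all the
Schatten class properties, and one Fourier integral replaces the successive
decompositions of $T^\pm(z)$. In Proposition~\ref{p3} we use the finite-rank
approximation of \cite{Pu97,BR}, but pass to the limit by monotone
convergence, which avoids the analysis of embedded eigenvalues. That analysis
also gives the continuity of the SSF away from eigenvalues and thresholds, a
fact which Theorem~\ref{th} does not involve and which we do not reprove.

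For related work on obstacles, see \cite{BS} on the resonances in three
dimensions, and \cite{PR,Pe,GKP} on the eigenvalue clusters in even
dimensions. The comparison with a potential goes back to the Dirichlet case in
\cite{PR}, while the Neumann and Robin cases in \cite{Pe,GKP} rely on
pseudodifferential operators on the boundary.

\section{Proofs of the auxiliary results}\label{s4}

We fix one of the two signs and write $V:=V_\pm$, $W:=V^{1/2}$, $T:=T^\pm$.
A {\em cut-off} is a function $\omega\in C_0^\infty(\R^3)$ equal to $1$ near
$\overline{\omin}$. We fix a cut-off $\omega$ and an open ball
$\cB\supset\supp\omega$.

\subsection{Proof of Proposition \ref{p1}}\label{ss41}

We use the following standard criterion.

\begin{lemma}\label{hs}
Let $S$ be a bounded operator from a Hilbert space to $L^2(\R^3)$. If every
function in its range is essentially bounded and vanishes outside $\cB$, then
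$S\in\gS_2$.
\end{lemma}

\begin{proof}
The closed graph theorem gives $\|Sf\|_{L^\infty}\le C\|f\|$. Let
$e_1,\dots,e_n$ be orthonormal. Taking $f=\sum c_ie_i$ with $c$ in a countable
dense subset of the unit sphere of $\C^n$, we get $\sum_i|Se_i(x)|^2\le C^2$
almost everywhere. Hence $\sum_i\|Se_i\|^2\le C^2|\cB|$.
\end{proof}

In the sense of forms, $H_+\ge H_0\ge H_-\ge0$ and $H_0\ge b$. So the first
assertion of the proposition follows once we know that $\inf\sigma(H_-)>0$.
If this fails, there are unit vectors $u_n$ in the form domain of $H_-$ with
$\|\Pi u_n\|_{L^2(\R^3\setminus\Gamma)}\to0$. By Rellich's theorem we may
assume that $u_n\to u$ in $L^2(\cB)$. Then $\Pi u=0$ in $\cB\setminus\Gamma$,
and $u=0$ because $[\Pi_1,\Pi_2]=ib$. Therefore
$v_n:=(1-\omega)u_n\in{\rm H}^1_A(\R^3)$ satisfies $\|v_n\|\to1$ and
$\|\Pi v_n\|\to0$, which contradicts $H_0\ge b$.

If $v\in\Dom H_0$ vanishes near $\Gamma$, then $v\in\Dom H_\pm$ and
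$H_\pm v=H_0v$, so that $H_0v\in\Ker V=\Ker W$. Consequently,
\begin{equation}\label{loc}
WH_0v=WH_0(\omega v),\qquad v\in\Dom H_0 .
\end{equation}
For the same reason, if $u$ is any smooth function, then $WH_0(\omega u)$ does
not depend on the choice of the cut-off. From \eqref{loc} we get
\[
V=(V\one_\cB)(H_0\,\omega H_0^{-1}),\qquad
VH_0^{-1}=V(H_0\,\omega H_0^{-2}),
\]
where $H_0\,\omega H_0^{-1}$ is bounded. The functions in the ranges of
$\one_\cB V$ and $H_0\,\omega H_0^{-2}$ vanish outside $\cB$ and belong to
${\rm H}^2(\cB\setminus\Gamma)\subset L^\infty(\cB)$. For the second operator
this holds because $H_0^{-2}$ maps into ${\rm H}^4_{\rm loc}(\R^3)$. By
Lemma~\ref{hs}, both operators are in $\gS_2$. Hence $V\in\gS_2$,
$VH_0^{-1}\in\gS_1$, and
\begin{equation}\label{square}
H_\pm^{-2}-H_0^{-2}=V^2\mp2\Re(VH_0^{-1})\in\gS_1 .
\end{equation}

\subsection{Proof of Proposition \ref{p2}}\label{ss42}

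Recall that $L^2(\R^2)=\bigoplus_{j\ge0}\cL_j$, where $\cL_j$ is the
eigenspace of the Landau Hamiltonian $\Pi_1^2+\Pi_2^2$ for the eigenvalue
$\Lambda_j$. By ellipticity, each $u\in\cL_j$ is smooth, and each of its
derivatives is locally bounded by a constant times $\|u\|$. We regard $u$ also
as a function on $\R^3$ independent of $x_3$. For $k\in\R$ define
$J_j(k):\cL_j\to L^2(\R^3)$ by
\[
J_j(k)u:=WH_0\big(e^{ikx_3}\omega u\big)
=We^{ikx_3}\one_\cB\,(H_0-2ik\partial_3+k^2)(\omega u).
\]
By Lemma~\ref{hs}, the map $u\mapsto(H_0-2ik\partial_3+k^2)(\omega u)$ is a
polynomial in $k$ with coefficients in $\gS_2$. Hence
$J_j\in C^\infty(\R;\gS_2)$. We prove Proposition~\ref{p2} together with the
following expansion.

\begin{lemma}\label{exp}
Let $q\in\Z_+$, $J:=J_q(0)$, and $M:=JJ^*\in\gS_1$. For $0<\lambda<b$,
\[
T(E)=K(E)+R(E)+\frac{1}{2\sqrt\lambda}
\begin{cases}-M,&E=\Lambda_q-\lambda,\\ \ iM,&E=\Lambda_q+\lambda,\end{cases}
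\]
where $\|R(E)\|_1=O(1)$ as $\lambda\downarrow0$, while $K(E)$ is compact,
self-adjoint, and norm continuous on the whole interval $|E-\Lambda_q|<b$.
\end{lemma}

The isometries $U_j:L^2(\R;\cL_j)\to L^2(\R^3)$,
$U_jh:=(2\pi)^{-1/2}\int e^{ikx_3}h(k)\,dk$, diagonalize $H_0$; that is,
$g(H_0)=\sum_jU_j\,g(\Lambda_j+k^2)\,U_j^*$. If $h$ has compact support, then
\eqref{loc} with $v=H_0^{-1}U_jh$ gives
\[
WU_jh=\frac1{\sqrt{2\pi}}\int_\R\frac{J_j(k)h(k)}{\Lambda_j+k^2}\,dk .
\]
Thus $(U_j^*Wf)(k)=(2\pi)^{-1/2}(\Lambda_j+k^2)^{-1}J_j(k)^*f$, and
\begin{equation}\label{spec}
Wg(H_0)W=\frac1{2\pi}\sum_j\int_\R
\frac{g(\Lambda_j+k^2)}{(\Lambda_j+k^2)^2}\,J_j(k)J_j(k)^*\,dk,
\qquad g\in C_0^\infty(\R).
\end{equation}

Take any $E_*>0$ and a real $\chi\in C_0^\infty(\R)$ equal to $1$ on
$[0,E_*]$. We have $T(z)=-zWH_0(H_0-z)^{-1}W$. The high energy part
\[
K(z):=-zW\big(1-\chi(H_0)\big)H_0(H_0-z)^{-1}W
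\]
is compact and norm continuous in the half-plane $\Re z<E_*$, and is
self-adjoint for real $z<E_*$. Put $\kappa_j:=\sqrt{\Lambda_j-z}$, with
$\Re\kappa_j>0$ and $\Im\kappa_j>0$ for $\Im z<0$. By \eqref{spec},
\begin{equation}\label{T}
T(z)=K(z)-\frac z{2\pi}\sum_j\int_\R\frac{F_j(k)\,dk}{k^2+\kappa_j^2},\qquad
F_j(k):=\frac{\chi(\Lambda_j+k^2)}{\Lambda_j+k^2}\,J_j(k)J_j(k)^* .
\end{equation}
The sum is finite, and $F_j\in C_0^\infty(\R;\gS_1)$. Hence
$\widehat F_j(t):=\frac1{2\pi}\int e^{ikt}F_j(k)\,dk$ decays rapidly in trace
norm, and $\int\widehat F_j\,dt=F_j(0)$. For $\Re\kappa>0$, the formula
$(k^2+\kappa^2)^{-1}=(2\kappa)^{-1}\int e^{ikt-\kappa|t|}dt$ gives
\begin{equation}\label{fourier}
\frac1{2\pi}\int_\R\frac{F_j(k)\,dk}{k^2+\kappa^2}
=\frac{F_j(0)}{2\kappa}
+\int_\R\frac{e^{-\kappa|t|}-1}{2\kappa}\,\widehat F_j(t)\,dt .
\end{equation}
Since $|e^{-\kappa|t|}-1|\le|\kappa||t|$, the last integral extends to a
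bounded continuous $\gS_1$-valued function on $\Re\kappa\ge0$. So $T(z)-K(z)$
has a limit in $\gS_1$ at every $E\in(0,E_*)$ which is not a Landau level.
This proves Proposition~\ref{p2}.

Now let $E_*=\Lambda_{q+1}$ and $E\to\Lambda_q$. The only term of $T(E)-K(E)$
in \eqref{T}--\eqref{fourier} which is not bounded in $\gS_1$ is
\[
-\frac{E\,F_q(0)}{2\kappa_q}
=-\frac{(\Lambda_q-\kappa_q^2)M}{2\kappa_q\Lambda_q}
=-\frac M{2\kappa_q}+\frac{\kappa_qM}{2\Lambda_q}.
\]
Here $\kappa_q=\sqrt\lambda$ if $E=\Lambda_q-\lambda$, and
$\kappa_q=i\sqrt\lambda$ if $E=\Lambda_q+\lambda$. This proves
Lemma~\ref{exp}.

\subsection{Proof of Proposition \ref{p3}}\label{ss43}

We need only the finite-rank case of \cite[Theorem 1.1]{Pu97}; see \cite{Pu01}
for much more general versions. It states that if $S_0$ is bounded and
self-adjoint and $G$ has finite rank, then for almost every $s$ the limit
$B(s):=G(S_0-s-i0)^{-1}G^*$ exists, and
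\[
\xi(s;S_0\mp G^*G,S_0)=\mp\int_\R n_\pm\big(1;\Re B(s)+t\Im B(s)\big)\,d\mu(t).
\]
Choose an orthonormal basis of $L^2(\R^3)$ made of eigenvectors of $V$, and let
$Q_\ell$ be the orthogonal projection onto the span of the first $\ell$ of
them. Take $S_0=H_0^{-1}$, $G=Q_\ell W$, and $s=E^{-1}$. Since
$0\le Q_\ell V\le V$, the operators $S_\ell:=H_0^{-1}\mp Q_\ell V$ are
non-negative. Writing $X_t:=\Re T(E)+t\Im T(E)$, we obtain for almost every
$E>0$
\begin{equation}\label{finite}
-\xi(E^{-2};S_\ell^2,H_0^{-2})
=\pm\int_\R n_\pm(1;Q_\ell X_tQ_\ell)\,d\mu(t).
\end{equation}
Let $\ell\to\infty$. The operators
$S_\ell^2-H_0^{-2}=Q_\ell V^2\mp2\Re(Q_\ell VH_0^{-1})$ converge in $\gS_1$ to
\eqref{square}. So the corresponding SSFs converge in $L^1$, and along a
subsequence the left side of \eqref{finite} tends to \eqref{ssf} almost
everywhere. On the right, $n_\pm(1;Q_\ell X_tQ_\ell)$ increases to
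$n_\pm(1;X_t)$ by the mini-max principle. The monotone convergence theorem now
gives \eqref{rep}.

\section{Proof of Theorem \ref{th}}\label{s5}

\subsection{The effective Hamiltonians}\label{ss51}

Fix $q\in\Z_+$. For either sign, the effective Hamiltonian is the operator
$M=JJ^*\ge0$ of Lemma~\ref{exp}, where
\[
Ju=WH_0(\omega u),\qquad u\in\cL_q .
\]
Let $\nu_0\ge\nu_1\ge\dots$ be the eigenvalues of $J^*J$. The non-zero ones
are those of $M$. Put $g_1:=\one_{(1,\infty)}$, $g_2:=\frac2\pi\arctan$, and
\[
N_i(s):=\sum_{n\ge0}g_i(\nu_n/s),\qquad s>0,\quad i=1,2 .
\]

\begin{proposition}\label{p4}
As $\lambda\downarrow0$, we have \eqref{t1} and
\begin{gather*}
N_1(3\sqrt\lambda)-O(1)\le-\xi(\Lambda_q-\lambda;H_-,H_0)
\le N_1(\sqrt\lambda)+O(1),\\
\tfrac12N_2(3\sqrt\lambda)-O(1)\le\pm\xi(\Lambda_q+\lambda;H_\pm,H_0)
\le\tfrac12N_2(\sqrt\lambda)+O(1).
\end{gather*}
\end{proposition}

\begin{proof}
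Let $\tau:=-1$ if $E=\Lambda_q-\lambda$, and $\tau:=t$ if
$E=\Lambda_q+\lambda$. By Lemma~\ref{exp},
\[
X_t:=\Re T(E)+t\Im T(E)=\frac{\tau M}{2\sqrt\lambda}+Y_t,\qquad
Y_t:=K(E)+\Re R(E)+t\Im R(E).
\]
Hence, by \eqref{weyl},
\begin{equation}\label{squeeze}
n_\pm(3\sqrt\lambda;\tau M)-n_\mp(\tfrac12;Y_t)\le n_\pm(1;X_t)
\le n_\pm(\sqrt\lambda;\tau M)+n_\pm(\tfrac12;Y_t).
\end{equation}
For small $\lambda$ we have $\|K(E)-K(\Lambda_q)\|\le\frac18$. Then
\eqref{weyl} and \eqref{arctan} give, for both signs,
\[
\int_\R n_\pm(\tfrac12;Y_t)\,d\mu(t)
\le n_\pm(\tfrac18;K(\Lambda_q))+16\|R(E)\|_1=O(1).
\]
It remains to integrate \eqref{squeeze} against $\mu$, using
\[
n_+(s;-M)=0,\qquad n_-(s;-M)=N_1(s),\qquad
\int_\R n_\pm(s;tM)\,d\mu(t)=\tfrac12N_2(s).\qedhere
\]
\end{proof}

\subsection{Lower and upper bounds of $J$}\label{ss52}

We identify $(x_1,x_2)$ with $\zeta=x_1+ix_2$, and recall the standard
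description of $\cL_q$ (see e.g.\ \cite[Section 4.2]{PR}). The Fock space
$\cF$ consists of the entire functions $f$ with
$\|f\|_\cF^2:=\int|f|^2e^{-b|\zeta|^2/2}dx_1dx_2<\infty$. They satisfy
\begin{equation}\label{point}
|f(\zeta)|^2\le\frac b{2\pi}\,e^{b|\zeta|^2/2}\,\|f\|_\cF^2 .
\end{equation}
With $c_q:=((2b)^qq!)^{-1/2}$, the mutually inverse formulas
\begin{equation}\label{fock}
u=c_q(\Pi_1-i\Pi_2)^q\big(e^{-b|\zeta|^2/4}f\big),\qquad
f=c_q\,e^{b|\zeta|^2/4}(\Pi_1+i\Pi_2)^qu
\end{equation}
define a unitary map $f\mapsto u$ of $\cF$ onto $\cL_q$. What matters is that
both are given by differential operators with smooth coefficients. We write
$Jf$ for $Ju$. For a compact set $\cK\subset\C$, put $\|f\|_\cK:=\max_\cK|f|$.

\begin{proposition}\label{p5}
{\rm(i)} There is a subspace $\cF_0\subset\cF$ of finite codimension such that
for every compact $\cK\subset\Oin$,
\[
\|f\|_\cK\le C_\cK\|Jf\|,\qquad f\in\cF_0 .
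\]
{\rm(ii)} For every compact $\cK'$ whose interior contains $\overline{\Oin}$,
\[
\|Jf\|\le C_{\cK'}\|f\|_{\cK'},\qquad f\in\cF .
\]
\end{proposition}

\begin{proof}
(i) By the definition of $V$,
\[
WJu=VH_0(\omega u)=\pm\big(\omega u-H_\pm^{-1}H_0(\omega u)\big).
\]
In $\omin$ we have $\omega u=u$ and $H_0(\omega u)=-\Delta_Au=\Lambda_qu$.
Since $H_\pm$ is the direct sum \eqref{sum}, restriction to $\omin$ gives
\begin{equation}\label{key}
(WJu)|_{\omin}=\pm\big(I-\Lambda_qH_{\pm,\rm in}^{-1}\big)\big(u|_{\omin}\big).
\end{equation}
The operator $H_{\pm,\rm in}^{-1}$ is compact and self-adjoint. So
$I-\Lambda_qH_{\pm,\rm in}^{-1}$ has a finite-dimensional kernel, and is
boundedly invertible on the orthogonal complement of this kernel. Let $\cF_0$
consist of those $f$ for which $u|_{\omin}$ lies in that complement. Then
\eqref{key} yields
\[
\|u\|_{L^2(\omin)}\le C\|WJu\|\le C\|W\|\,\|Jf\|,\qquad f\in\cF_0 .
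\]
The set $\cK$ is covered by the projections of finitely many closed balls
contained in $\omin$. As $-\Delta_Au=\Lambda_qu$, interior elliptic estimates
bound each derivative of $u$ on these balls by a constant times
$\|u\|_{L^2(\omin)}$. By the second formula in \eqref{fock}, the same kind of
bound holds for $\|f\|_\cK$.

(ii) The operator $J$ does not depend on the cut-off, so we may assume that
$\pi_\perp(\supp\omega)$ lies in the interior of $\cK'$. By the first formula
in \eqref{fock}, $H_0(\omega u)=\sum_{m=0}^{q+2}h_m(x)f^{(m)}(\zeta)$ with fixed
smooth functions $h_m$ supported in $\supp\omega$. Cauchy's estimates give
$\|H_0(\omega u)\|\le C\|f\|_{\cK'}$, and $W$ is bounded.
\end{proof}

\subsection{Eigenvalue asymptotics and the logarithmic capacity}\label{ss53}

Let $\cK\subset\{|\zeta|\le\rho\}$ be a compact set of positive capacity. We
use two classical facts from \cite[Section 5.5]{Ra}.

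\smallskip
(F) The Fekete polynomial $p_n$ of $\cK$ is monic of degree $n$, its zeros lie
in $\cK$, and $\|p_n\|_\cK^{1/n}\to\capa(\cK)$ as $n\to\infty$.

\smallskip
(B) Every polynomial $p$ of degree at most $n$ satisfies
\[
|p(\zeta)|\le\|p\|_\cK\left(\frac{|\zeta|+\rho}{\capa(\cK)}\right)^n,
\qquad\zeta\in\C .
\]
This follows from Bernstein's lemma $|p|\le\|p\|_\cK\,e^{ng}$, in which
$g(\zeta)=\int\ln|\zeta-w|\,dm(w)-\ln\capa(\cK)\ge0$ and $m$ is the equilibrium
measure of $\cK$.

\begin{proposition}\label{p6}
We have $\displaystyle\lim_{n\to\infty}n\,\nu_n^{1/n}=\frac{eb}2\capa(\Oin)^2$.
\end{proposition}

\begin{proof}
Below, $c$ and $C$ are positive constants independent of $n$ and $f$.

{\em Lower bound.} Fix $\beta\in(0,b/2)$ and a compact $\cK\subset\Oin$ of
positive capacity. If $f$ is a polynomial of degree at most $n$, then (B) and
the inequality $y^{2n}\le(n/(e\beta))^ne^{\beta y^2}$ give
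\[
\|f\|_\cF^2\le\|f\|_\cK^2\left(\frac n{e\beta\capa(\cK)^2}\right)^n
\int_{\R^2}e^{\beta(|\zeta|+\rho)^2-b|\zeta|^2/2}\,dx_1dx_2 ,
\]
and the integral is finite. Those polynomials of degree at most $n$ which lie
in $\cF_0$ form a space of dimension at least $n+1-d$, where $d$ is the
codimension of $\cF_0$. By Proposition~\ref{p5}(i) and the mini-max principle,
\[
\nu_{n-d}\ge c\left(\frac{e\beta\capa(\cK)^2}n\right)^n,\qquad n>d .
\]
Hence $\liminf n\nu_n^{1/n}\ge e\beta\capa(\cK)^2$. Now take the supremum over
$\beta$ and $\cK$.

{\em Upper bound.} As $\Gamma$ is smooth and compact, $\omin$ is a union of
open balls of one radius $r>0$. So $\Oin$ is a union of open discs of radius
$r$, with centers in the compact set
$\cC:=\{w:\dist(w,\C\setminus\Oin)\ge r\}$. Let $0<s<r<s'$, and put
\[
\cK:=\{\zeta:\dist(\zeta,\cC)\le s\},\qquad
\cK':=\{\zeta:\dist(\zeta,\cC)\le s'\}.
\]
Then $\cK\subset\Oin$, and $\overline{\Oin}$ lies in the interior of $\cK'$.
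Let $p_n$ be the Fekete polynomials of $\cK$. For each $w\in\cC$, apply the
maximum principle to $p_n(\zeta)/(\zeta-w)^n$ in $|\zeta-w|\ge s$. It shows
that $|p_n|\le(s'/s)^n\|p_n\|_\cK$ on the circle $|\zeta-w|=s'$, and hence
inside it. Thus
\begin{equation}\label{dilate}
\|p_n\|_{\cK'}\le(s'/s)^n\|p_n\|_\cK .
\end{equation}
Choose $\rho$ with $\cK'\subset\{|\zeta|\le\rho\}$, and let $n$ be so large
that $\rho_n:=\sqrt{2n/b}>\rho$. The functions $f\in\cF$ for which $f/p_n$ is
entire form a subspace of codimension $n$. For such $f$, the maximum principle
in the disc $|\zeta|\le\rho_n$ and \eqref{point} give
\[
\|f/p_n\|_{\cK'}^2\le\frac b{2\pi}\,\frac{e^n}{(\rho_n-\rho)^{2n}}\,\|f\|_\cF^2 .
\]
By Proposition~\ref{p5}(ii) and the mini-max principle,
$\nu_n\le C\|p_n\|_{\cK'}^2\,e^n(\rho_n-\rho)^{-2n}$. Together with
\eqref{dilate} and (F), this yields
\[
\limsup_{n\to\infty}n\,\nu_n^{1/n}
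\le\frac{eb}2\Big(\frac{s'}s\Big)^2\capa(\cK)^2
\le\frac{eb}2\Big(\frac{s'}s\Big)^2\capa(\Oin)^2 .
\]
Finally, let $s$ and $s'$ tend to $r$.
\end{proof}

\subsection{Proof of \eqref{t2}--\eqref{t3}}\label{ss54}

The following lemma is proved in the Appendix.

\begin{lemma}\label{calc}
Let $a_n\ge0$ and $n\,a_n^{1/n}\to\alpha\in(0,\infty)$. Then, for $i=1,2$,
\[
\sum_ng_i\big(a_n/\sqrt\lambda\big)=\frac12\,\Phi_1(\lambda;\ln(2\alpha))
+o\left(\frac{|\ln\lambda|}{\ln_2(\lambda)^2}\right),\qquad\lambda\downarrow0 .
\]
\end{lemma}

By Proposition~\ref{p6}, the lemma applies to $a_n=\nu_n$ and to $a_n=\nu_n/3$.
In both cases
\[
\ln(2\alpha)=\ln\big(eb\capa(\Oin)^2\big)=\gC(\Oin).
\]
So each of $N_i(\sqrt\lambda)$ and $N_i(3\sqrt\lambda)$, $i=1,2$, equals
$\frac12\Phi_1(\lambda;\gC(\Oin))+o\big(|\ln\lambda|/\ln_2(\lambda)^2\big)$.
Proposition~\ref{p4}, which already contains \eqref{t1}, now gives \eqref{t2}
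and \eqref{t3}. The theorem is proved.\qed

\appendix
\section{Proof of Lemma \ref{calc}}

Put $L:=|\ln\lambda|$. Suppose first that $a_n=(\alpha/n)^n$ for $n\ge1$, and
let $x_n:=a_n/\sqrt\lambda$. For $n\ge2\alpha$ we have $x_{n+1}\le x_n/2$, so
that $\sum_{n\ge2\alpha}\min(x_n,1/x_n)\le4$. Since
$|g_2(x)-g_1(x)|\le\min(x,1/x)$, it follows that
\[
\sum_ng_i(x_n)=\#\{n:x_n>1\}+O(1)=\frac y2+O(1),\qquad i=1,2,
\]
where $y>2\alpha$ is the root of $y\ln(y/(2\alpha))=L$. Taking logarithms in
this equation, we find first that $\ln y\sim\ln L$, and then that
$\ln y=\ln L-\ln\ln L+o(1)$. Therefore
\begin{align*}
y&=\frac L{\ln L-\ln\ln L-\ln(2\alpha)+o(1)}\\
&=\frac L{\ln L}\left(1+\frac{\ln\ln L+\ln(2\alpha)+o(1)}{\ln L}\right)
=\Phi_1(\lambda;\ln(2\alpha))+o\left(\frac L{(\ln L)^2}\right).
\end{align*}
In the general case, fix $\varepsilon>0$. For all but finitely many $n$,
\[
(e^{-\varepsilon}\alpha/n)^n\le a_n\le(e^{\varepsilon}\alpha/n)^n .
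\]
The functions $g_i$ are bounded and non-decreasing. By the case just treated,
the sum therefore differs from $\frac12\Phi_1(\lambda;\ln(2\alpha))$ by at most
$(\varepsilon/2+o(1))L/(\ln L)^2$. As $\varepsilon$ is arbitrary, the lemma
follows.\qed

\begin{thebibliography}{99}

\bibitem{BLM} V.~Bruneau, G.~Levitina, P.~Miranda,
{\em Singularities of the magnetic spectral shift function for potentials of
variable sign}, J. Spectr. Theory {\bf 16} (2026), 459--485.

\bibitem{BR} V.~Bruneau, G.~Raikov,
{\em Threshold singularities of the spectral shift function for geometric
perturbations of magnetic Hamiltonians}, Ann. Henri Poincar\'e {\bf 21} (2020),
1451--1488. Numbering refers to arXiv:1910.01006.

\bibitem{BS} V.~Bruneau, D.~Sambou,
{\em Counting function of magnetic resonances for exterior problems},
Ann. Henri Poincar\'e {\bf 17} (2016), 3443--3471; arXiv:1505.06026.

\bibitem{CRT} E.~C\'ardenas, G.~Raikov, I.~Tejeda,
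{\em Spectral properties of Landau Hamiltonians with non-local potentials},
Asymptot. Anal. {\bf 120} (2020), 337--371.

\bibitem{FR} C.~Fern\'andez, G.~Raikov,
{\em On the singularities of the magnetic spectral shift function at the Landau
levels}, Ann. Henri Poincar\'e {\bf 5} (2004), 381--403.

\bibitem{FP} N.~Filonov, A.~Pushnitski,
{\em Spectral asymptotics of Pauli operators and orthogonal polynomials in
complex domains}, Comm. Math. Phys. {\bf 264} (2006), 759--772;
arXiv:math/0504044.

\bibitem{GKP} M.~Goffeng, A.~Kachmar, M.~Persson Sundqvist,
{\em Clusters of eigenvalues for the magnetic Laplacian with Robin condition},
J. Math. Phys. {\bf 57} (2016), 063510; arXiv:1406.1020.

\bibitem{Pa} O.~G.~Parfenov,
{\em Widths of certain classes of entire functions},
Sb. Math. {\bf 190} (1999), 561--568.

\bibitem{Pe} M.~Persson,
{\em Eigenvalue asymptotics of the even-dimensional exterior Landau--Neumann
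Hamiltonian}, Adv. Math. Phys. (2009), 873704; arXiv:0806.4513.

\bibitem{Pu97} A.~Pushnitski,
{\em Representation for the spectral shift function for perturbations of a
definite sign}, Algebra i Analiz {\bf 9} (1997), no.~6, 197--213;
St. Petersburg Math. J. {\bf 9} (1998), 1181--1194.

\bibitem{Pu01} A.~Pushnitski,
{\em The spectral shift function and the invariance principle},
J. Funct. Anal. {\bf 183} (2001), 269--320; arXiv:math/9911182.

\bibitem{PR} A.~Pushnitski, G.~Rozenblum,
{\em Eigenvalue clusters of the Landau Hamiltonian in the exterior of a compact
domain}, Doc. Math. {\bf 12} (2007), 569--586; arXiv:0707.4297.

\bibitem{Ra} T.~Ransford,
{\em Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Ya} D.~R.~Yafaev,
{\em Mathematical Scattering Theory. General Theory}, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
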